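# Rigidity of symmetry groups of spatial graphs in 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan and Yu proved that a symmetry of a suitably connected graph in an irreducible 3-manifold can be given finite order, after changing the embedding and the manifold. We prove this for the whole symmetry group at once and without irreducibility, and we control the new manifold. It can always be taken hyperbolic. If the original manifold $M$ is irreducible and atoroidal, it can instead be taken to be $M$, $S^3$ or $\mathbb{RP}^3$. For 3-connected graphs we also give combinatorial necessary and sufficient conditions for orientation-preserving realizability, for groups in irreducible manifolds and for automorphisms in homology spheres.

## 1. Introduction

Graphs are finite, connected and simple. Ambient 3-manifolds are smooth, connected and oriented. Embedded graphs are tame, and homeomorphisms are smooth away from the vertices. Finite group actions are smooth, and invariant graphs are subcomplexes of invariant triangulations. "Homology sphere" means integral homology 3-sphere.

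For an embedding $\Gamma$ of a graph $G$ in $M$, let $\mathrm{Sym}(M,\Gamma)$ be the group of pairs $(\sigma,\varepsilon)\in\mathrm{Aut}(G)\times\{\pm1\}$ such that some homeomorphism of $(M,\Gamma)$ of degree $\varepsilon$ induces $\sigma$. A subgroup $H\le \mathrm{Aut}(G)\times\{\pm1\}$ is:

* *positive* if all its signs are $+1$, in which case we regard it as a subgroup of $\mathrm{Aut}(G)$;
* *realizable in $M$* if $H\le\mathrm{Sym}(M,\Gamma)$ for some embedding $\Gamma$;
* *rigidly realizable in $M$* if $H$ acts on $M$, preserving some embedding of $G$, so that each $(\sigma,\varepsilon)$ induces $\sigma$ and has degree $\varepsilon$.

We recall the spheres of [FY]. A *type I* sphere meets $\Gamma$ in exactly one vertex, and a *type II* sphere in exactly two vertices. A *type III* sphere is pinched at a vertex and meets $\Gamma$ only there. For types I and III, every complementary component must meet $\Gamma$. For type II, the closure of every complementary component must contain at least two edges. For types II and III, the annulus in the exterior of $\Gamma$ must be incompressible. The spheres are not required to separate.

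### Previous results

Flapan [F] proved that a realizable automorphism of a 3-connected graph in $S^3$ is rigidly realizable in $S^3$. Flapan, Naimi, Pommersheim and Tamvakis [FNPT] extended this to positive groups. Flapan and Tamvakis [FT] showed that in other manifolds the symmetry group need not act on the ambient manifold. They also showed that every abstract finite group is the symmetry group of some graph in a hyperbolic rational homology sphere.

The strongest rigidity theorem I know beyond $S^3$ is the following.

**Theorem (Flapan–Yu [FY, Theorem 3.3]).** *Let $M$ be closed and irreducible, and let $\Gamma\subset M$ have no spheres of type I, II or III. Every cyclic subgroup of $\mathrm{Sym}(M,\Gamma)$ is rigidly realizable in some closed $M'$. If $M$ is $S^3$ or a homology sphere, then $M'$ can be taken to be $S^3$ or a homology sphere, respectively.*

They also found an automorphism of order 30 that is realizable in the Poincaré sphere but not in $S^3$.

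### New results

If $G$ has at most three vertices, all of $\mathrm{Aut}(G)\times\{\pm1\}$ is realized by orthogonal maps of $S^3$. So we assume throughout that $G$ has at least four vertices.

**Theorem A.** *Let $\Gamma$ be an embedding of $G$ in a closed manifold $M$. Assume either*

* *(i) $G$ is 3-connected and $M$ has no $S^2\times S^1$ summand; or*
* *(ii) $\Gamma$ has no spheres of type I, II or III.*

*Then the following hold for every $H\le\mathrm{Sym}(M,\Gamma)$.*

1. *$H$ is rigidly realizable in a closed hyperbolic manifold. If $H$ is positive, this can be taken to be a hyperbolic rational homology sphere.*
2. *If $M$ is a rational homology sphere, then $H$ is rigidly realizable in a closed $M'$ such that $H_1(M';\mathbb Z)$ is a subquotient of $H_1(M;\mathbb Z)$.*
3. *If $M$ is irreducible and contains no incompressible torus, then $H$ is rigidly realizable in $M$, $S^3$ or $\mathbb{RP}^3$. The third option is not needed if $H$ is positive or $H_1(M;\mathbb Z/2)=0$.*
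4. *Suppose $M$ is a homology sphere and $H$ is cyclic. If $H$ is not positive, or fixes a point of $G$, or has order divisible by at most two primes, then $H$ is rigidly realizable in $S^3$.*

Parts 1–3, for cyclic $H$ and irreducible $M$, imply the Flapan–Yu theorem. Part 4 shows that the order 30 in their example is the least possible. It also shows that a 3-connected graph that is intrinsically chiral in $S^3$ is intrinsically chiral in every homology sphere.

The next two theorems decide realizability from the abstract graph alone. Let $G'$ be $G$ with every edge subdivided at its midpoint. Write $H_x$ for the stabilizer of $x$.

**Theorem B.** *For $G$ 3-connected and $H$ positive, the following are equivalent.*

* *(a) $H$ is realizable in a closed manifold with no $S^2\times S^1$ summand.*
* *(b) $H$ is realizable in a closed irreducible manifold.*
* *(c) $H$ is rigidly realizable in a hyperbolic rational homology sphere.*
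* *(d) Both of the following hold.*
  * *(L1) For each vertex $x$ of $G'$, there are an injective homomorphism $H_x\to SO(3)$ and an equivariant injection of the set of edges of $G'$ at $x$ into $S^2$.*
  * *(L2) If $1\ne g\in H$ fixes a cycle pointwise, and $h\in H$ preserves that cycle and its direction, then $gh=hg$.*

For a positive cyclic group $H$, let $S_a$ be the set of points of the 1-complex $G$ whose stabilizer has order exactly $a$. Put $I=\{a>1:S_a\neq\emptyset\}$.

**Theorem C.** *For $G$ 3-connected, a positive cyclic group is realizable in some homology sphere if and only if*

*(C) the elements of $I$ are pairwise coprime, and each $S_a$ with $a\in I$ is homeomorphic to a subset of a circle.*

*It is realizable in $S^3$ if and only if (C) holds and $|I|\le2$.*

Section 8 shows that Theorem A is sharp in four respects. In particular, rigidity for 3-connected graphs fails in *every* closed manifold with an $S^2\times S^1$ summand, and $\mathbb{RP}^3$ cannot be omitted from part 3.

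## 2. Tools

Besides standard 3-manifold topology, geometrization and Thurston's hyperbolic Dehn surgery theorem, we use the following facts.

**(F1) Characteristic splitting and hyperbolization** ([JS], [J], [T], in the form used in [FNPT], [FT], [FY]). Let $X$ be compact and irreducible with nonempty boundary. Let $A\subset\partial X$ be a union of disjoint incompressible annuli, with $\partial X-A$ incompressible. There is a finite family $\Omega$ of disjoint incompressible tori and annuli, with boundaries in $\partial X-A$ and canonical up to isotopy of $(X,A)$, with the following property. If $W$ is a piece of $X$ cut along $\Omega$, and $P\subset\partial W$ is the part coming from $A\cup\Omega$, then one of these holds:

* $W$ is Seifert fibred;
* $W$ is an interval bundle with $P$ in its vertical boundary;
* $W-P$ has a complete finite-volume hyperbolic metric with totally geodesic boundary.

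**(F2) Mostow rigidity and Waldhausen's theorem** (see [FY, §3]). In the last case, identify $W$ with the manifold obtained by truncating the cusps symmetrically. Its isometry group is finite, and every diffeomorphism of $(W,P)$ is isotopic, through diffeomorphisms of the pair, to an isometry.

**(F3)** [DL] A finite group action on a closed spherical or hyperbolic 3-manifold is conjugate to an isometric action. The same holds for compact manifolds with finite-volume hyperbolic interior.

**(F4) Smith theory** [S]. A diffeomorphism of prime order of a homology sphere fixes a circle or nothing if it preserves orientation. It fixes two points or a 2-sphere if it reverses orientation.

**(F5)** [My] In a compact oriented 3-manifold with no boundary spheres, every nonempty link is homotopic to one whose exterior is *excellent*. Such an exterior is irreducible, boundary-irreducible, atoroidal and anannular. It is hyperbolic with geodesic non-toral boundary, so its finite covers have the same properties.

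**(F6) Equivariant filling.** If a finite group acts on a 3-manifold and permutes some boundary tori together with chosen slopes, the action extends over the Dehn filling. Indeed, the tori have invariant flat metrics, and we cone off the closed geodesics of the chosen slopes.

## 3. The rigid core

Assume the hypotheses of Theorem A. We refine the strategy of [F], [FNPT] and [FY].

Let $N$ be a regular neighbourhood of $\Gamma$ made of vertex balls and edge tubes, and put $X=\overline{M-N}$. Then $\partial X=F\cup A$. Here $F$ is the union of planar surfaces $F_v$, one for each vertex, and $A$ is the union of annuli $A_e$, one for each edge. By uniqueness of regular neighbourhoods, each element of $H$ is induced by a diffeomorphism of $(X,A)$. Call a curve in $F$ *essential* if it bounds no disc in $F$.

**Lemma 1.** *All vertices have valence at least three, and $F$ is incompressible. Every properly embedded annulus $B\subset X$ whose boundary curves are essential in $F$ cuts off a submanifold $R_B$ meeting $\partial X$ in an annulus $B^\partial$.*

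*Proof.* Let $B$ be a disc or annulus with essential boundary in $F$. Let $U$ be the set of vertices $v$ such that $\partial B$ meets $F_v$, so $|U|\le2$. Each curve of $\partial B$ divides the edges at its vertex into two nonempty sets. Say that an edge $e$ lies in a component of $X-B$ if $A_e$ does. We claim:

$(*)$ $B$ separates $X$, and one side contains no edge except possibly an edge joining two vertices of $U$.

Under (i), the valence assertion is clear. Capping $B$ inside the vertex balls gives a sphere. It separates $M$, so $B$ separates $X$. Since $G-U$ is connected, all edges with an endpoint outside $U$ lie on one side. This proves $(*)$.

Under (ii), cone $\partial B$ to the vertices of $U$, obtaining a possibly pinched sphere $S$. The components of $M-S$ correspond to those of $X-B$. If $B$ were a disc, $S$ would have type I. So $F$ is incompressible, and hence so is every annulus under consideration.

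A vertex of valence one would give a type I sphere. Thus $G$ has at least four edges, and a vertex of valence two would give a type II sphere around its two edges. So all valences are at least three.

Since $S$ has neither type II nor type III, some component of $X-B$ contains no edge (if $|U|=1$) or at most one edge (if $|U|=2$). In the latter case, that edge is incident to both vertices of $U$. This proves $(*)$ under (ii).

Now $(*)$ rules out discs in both cases. If $U=\{v\}$, the side without edges meets $\partial X$ in the annulus of $F_v$ between the two curves. If $U=\{u,v\}$, the side given by $(*)$ meets $\partial X$ in $A_{uv}$ together with two collars. ∎

In particular, $\partial X$ has genus at least two. By prime decomposition, $X=X_0\#Q$, where $Q$ is closed, $X_0$ is irreducible and $\partial X_0=\partial X$. The next lemma is a standard relative form of uniqueness of this decomposition.

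**Lemma 2.** *For every diffeomorphism $h$ of $X$, the restriction $h|_{\partial X}$ extends to a diffeomorphism of $X_0$.*

*Proof.* For a system $\mathcal S$ of disjoint spheres in $X$, form $X[\mathcal S]$ by cutting along $\mathcal S$, capping with balls, and keeping the component containing $\partial X$. Call $\mathcal S$ *complete* if $X[\mathcal S]$ is irreducible. Since $h$ takes complete systems to complete systems, it suffices to show that all complete systems give the same manifold relative to $\partial X$.

Adding a disjoint sphere to a complete system changes nothing, since the sphere is discarded or bounds a ball. This settles the case of two disjoint systems.

Otherwise, surger a sphere $S\in\mathcal S$ along an innermost disc of the other system, obtaining spheres $S_1,S_2$ disjoint from $\mathcal S$. Add them to $\mathcal S$, and then delete $S$. The deletion also changes nothing, because $S$ bounds a ball once we have cut along $S_1,S_2$ and capped. The number of intersection curves has decreased, so induction finishes the proof. ∎

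A *core* for $H$ in a closed manifold $M_1$ is a compact connected 3-dimensional submanifold $Y$, together with a rigid realization of $H$ in $Y$, such that:

* $\partial Y$ is a possibly empty union of tori, disjoint from the graph;
* for each $h\in H$, the map $h|_{\partial Y}$ extends to a diffeomorphism of $Z=\overline{M_1-Y}$.

**Proposition 3.** *Some connected summand $M_1$ of $M$, possibly $M$ or $S^3$, contains a core for $H$.*

*Proof.* **Step 1: an invariant hyperbolic piece.** Discs and annuli in $X_0$ can be isotoped off a ball, so the conclusions of Lemma 1 hold in $X_0$. By Lemma 2, we may replace $M$ by its summand $X_0\cup N$ and assume that $X$ is irreducible.

Take $\Omega$ from (F1). Every element of $H$ is induced by a diffeomorphism of $(X,A)$ preserving $\Omega$ and a thin product neighbourhood of its tori. Call these diffeomorphisms *admissible*.

For annuli $B\in\Omega$, the regions $R_B$ are uniquely determined, because $\partial X$ is not a torus. They are nested or disjoint. Indeed, if $B_1\subset R_B$, then $B_1^\partial$ is a subannulus of $B^\partial$, so $R_{B_1}\subset R_B$. If neither region contains the frontier of the other, they are disjoint.

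Remove the maximal regions to obtain $X_1$. Its boundary is obtained from $\partial X$ by replacing each maximal $B^\partial$ by $B$. No $F_v$ is an annulus, so each $B^\partial$ either lies in some $F_v$ or consists of one $A_e$ and two collars. In the second case put $A'_e=B$. For all remaining edges put $A'_e=A_e$. The annuli $A'_e$ cut $\partial X_1$ into planar surfaces $F'_v$, with incidence graph $G$.

Delete from $X_1$ the open product neighbourhoods of the tori of $\Omega$. Let $W$ be the component containing $\partial X_1$, with $P$ as in (F1). Admissible diffeomorphisms preserve $X_1$ and $(W,P)$.

The piece $W$ is not Seifert fibred, since $\partial X_1$ has genus at least two. Each $F'_v$ contains a component of $\partial W-P$ of negative Euler characteristic. So there are at least four such components, whereas an interval bundle as in (F1) has at most two. Hence $W-P$ is hyperbolic.

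**Step 2: the action.** Let $K$ be the group of isometries of $W$ isotopic, as maps of $(W,P)$, to restrictions of admissible diffeomorphisms. The permutation of the $F'_v$ and the degree define a homomorphism $K\to H$. It is onto by (F2).

Let $k$ lie in its kernel. The annuli of $P$ inside a fixed $F'_v$ cut it into spheres with at least three holes each. Their dual graph, with a leaf added for each boundary circle of $F'_v$, is a tree with no other leaves. Since $k$ fixes all leaves, it fixes the tree.

Thus $k$ preserves a component of the geodesic boundary, its orientation, and each of its punctures. This component is a sphere with at least three punctures, so $k$ is the identity on it, and therefore on $W$. Hence $K\cong H$.

**Step 3: restoring the graph.** Attach a 2-handle $D^2\times[0,1]$ along each $A'_e$. The group acts isometrically on these flat annuli, so the action extends over the handles. Each $F'_v$ now lies in a boundary sphere. Finite actions on $S^2$ are conjugate to orthogonal actions, so we can cap these spheres equivariantly with balls. Call the result $Y$. The cocores of the handles, extended radially in the balls, form a copy of $G$ on which $H$ acts as prescribed.

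Make the same attachments to $X_1$, obtaining a closed manifold $M_1\supset Y$. On $\partial Y$, each element of $K$ is isotopic to the restriction of an admissible diffeomorphism. It therefore extends over $Z=\overline{X_1-W}$.

Finally, for each maximal $R_B$, the curves $\partial B$ bound discs in the vertex balls that cut from $N$ a slab attached along $B^\partial$. These slabs can be chosen disjoint. The union of $R_B$ and its slab is bounded by a sphere, and $M_1$ is obtained from $M$ by replacing each such union by a ball. So $M_1$ is a connected summand of $M$. ∎

## 4. Proof of Theorem A, parts 2 and 3

In both cases every torus in $M_1$ separates. In part 3 this holds because the torus compresses to a sphere. So each component $T_i$ of $\partial Y$ is the whole boundary of a component $Z_i$ of $Z$.

Let $\lambda_i$ be the unique slope on $T_i$ that vanishes in $H_1(Z_i;\mathbb Q)$. By the extension property of a core, $H$ permutes these slopes.

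**Part 2.** Fill $Y$ along the $\lambda_i$ to obtain $M'$, and extend the action by (F6). By Mayer–Vietoris, the kernel of $H_1(Y)\to H_1(M_1)$ is the image of $\ker(H_1(\partial Y)\to H_1(Z))$. It therefore lies in the span of the $\lambda_i$. Hence $H_1(M')=H_1(Y)/\langle\lambda_i\rangle$ is a quotient of the image of $H_1(Y)$ in $H_1(M_1)\le H_1(M)$. ∎

**Part 3.** Here $M_1$ is $M$ or $S^3$. We repeatedly replace an $H$-orbit of the $Z_i$ by solid tori whose meridians form an invariant system of slopes. By (F6), this gives a core with fewer boundary components in a new closed manifold $M_2$.

We show that we can arrange for $M_2$ to be $M_1$, $S^3$ or $\mathbb{RP}^3$, the last being needed only if $H$ is not positive and $H_1(M_1;\mathbb Z/2)\ne0$. These manifolds are again irreducible with no incompressible torus. Induction until $\partial Y=\emptyset$ then proves the assertion. A related case division appears in [FT].

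*Case 1: some $T_i$ compresses in $Z_i$.* Each $Z_j$ in its orbit is the connected sum of a closed manifold and a solid torus with meridian $\lambda_j$. Replace it by that solid torus. Then $M_2$ is a summand of $M_1$, so it is $M_1$ or $S^3$.

*Case 2: no $T_i$ compresses in $Z_i$.* Since $M_1$ has no incompressible torus, some boundary torus compresses in $Y$. Let $T_1,\dots,T_r$ be its orbit. The compressing slope $\mu_i$ on $T_i$ is unique, since the kernel of $H_1(T_i;\mathbb Q)\to H_1(Y;\mathbb Q)$ has rank at most one. So $H$ permutes the $\mu_i$, and the Dehn fillings $Z_i(\mu_i)$ are mutually diffeomorphic.

Compressing along disjoint discs gives
$$M_1=M_*\#Z_1(\mu_1)\#\cdots\#Z_r(\mu_r).$$
Replacing $Z_i$ by a solid torus with meridian $\alpha_i$ replaces $Z_i(\mu_i)$ by a lens space whose order is the intersection number $\Delta(\alpha_i,\mu_i)$.

If all $Z_i(\mu_i)$ are $S^3$, take $\alpha_i=\lambda_i$. Then $\Delta(\alpha_i,\mu_i)=1$ and $M_2\cong M_1$.

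Otherwise irreducibility gives $r=1$, $M_*=S^3$ and $Z_1(\mu_1)\cong M_1$. In a basis beginning with $\mu_1$, the group $H$ acts on $H_1(T_1)$ by upper triangular matrices of finite order. Its positive elements therefore act as $\pm1$.

If $H$ is positive, every slope is invariant. Choose $\alpha_1$ with $\Delta(\alpha_1,\mu_1)=1$, obtaining $S^3$.

If $H$ is not positive, its other elements act as $\pm\left(\begin{smallmatrix}1&b\\0&-1\end{smallmatrix}\right)$ for a single integer $b$. The slope $\alpha_1$ in the direction $(-b,2)$ is invariant, and $\Delta(\alpha_1,\mu_1)\in\{1,2\}$. So $M_2$ is $S^3$ or $\mathbb{RP}^3$.

Suppose in addition that $H_1(M_1;\mathbb Z/2)=0$. A surjection $H_1(Z_1)\to\mathbb Z$ kills $\lambda_1$, so it sends $\mu_1$ to a multiple of $\Delta(\lambda_1,\mu_1)$. That number must therefore be odd. The only invariant slopes are $\mu_1$ and $\alpha_1$, so $\lambda_1=\alpha_1$ and $M_2=S^3$. ∎

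**Corollary 4.** *Let $M$ be closed and hyperbolic or spherical. A positive group of automorphisms of a 3-connected graph is realizable in $M$ if and only if it is realized by an isometric action on $M$ or on $S^3$.*

*Proof.* Necessity follows from part 3 and (F3). Conversely, every orientation-preserving homeomorphism of $(S^3,\Gamma)$ can be isotoped, relative to $\Gamma$, to be the identity on a fixed ball disjoint from $\Gamma$. Take the connected sum with $M$ at that ball, as in [FY, Proposition 2.2]. ∎

## 5. Proof of Theorem A, part 1

By Proposition 3, $H$ is rigidly realizable in a handlebody, namely an invariant regular neighbourhood of the graph in $Y$. Part 1 thus follows from the next two lemmas.

**Lemma 5.** *Every action of a finite group $H$ on a handlebody $N$ extends to an action on a closed oriented hyperbolic manifold containing $N$.*

*Proof.* We apply Davis's reflection group trick [D, §11.1] equivariantly. Choose an invariant triangulation $\Lambda$ of $\partial N$ that is flag and has no induced 4-cycle. Dranishnikov's canonical subdivision produces one from any invariant triangulation; see [PS, §2].

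Let $S$ be the vertex set of $\Lambda$. Regard $N$ as a manifold with corners whose faces are the dual cells $D_s$, $s\in S$. Put
$$M'=\big(N\times(\mathbb Z/2)^S\big)/\sim,\qquad (x,a)\sim(x,a+s)\ \text{ for }x\in D_s.$$
This is a closed connected manifold containing $N\times\{0\}$. It is oriented by orienting each $N\times\{a\}$ according to the parity of $a$. The formula $h(x,a)=(hx,ha)$ extends the action.

By Davis's theorem, $M'$ is aspherical and $\pi_1M'$ is a subgroup of $\mathcal W\rtimes\pi_1N$. Here $\mathcal W$ is the right-angled Coxeter group of the lift $\widetilde\Lambda$ of $\Lambda$ to the universal cover of $N$. By geometrization, it suffices to show that this semidirect product contains no $\mathbb Z^2$.

Any 4-cycle in $\widetilde\Lambda$ projects to a 4-cycle bounding two triangles, so it has a diagonal. By Moussong's theorem [D, Chapter 12], each finite set of standard generators of $\mathcal W$ generates a word-hyperbolic group. Hence $\mathcal W$ contains no $\mathbb Z^2$.

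Since $\pi_1N$ is free, a subgroup $\mathbb Z^2$ of the semidirect product would contain an element $1\ne w\in\mathcal W$ and an element projecting to some $1\ne\gamma\in\pi_1N$. These commute, so $\gamma(w)$ is conjugate to $w$ in $\mathcal W$.

Consider the minimal sets $T$ of generators such that $w$ survives when all generators outside $T$ are killed. Such sets exist, are nonempty, and consist of letters of any word for $w$. They depend only on the conjugacy class of $w$. Their union is therefore a finite nonempty $\gamma$-invariant set of vertices of $\widetilde\Lambda$. This is impossible, because $\gamma$ is a deck transformation of infinite order. ∎

The next lemma builds on the equivariant surgeries of Cooper and Long [CL]. Control of rational homology for non-free actions is due to Bartel and Page [BP]. We give a direct proof that also yields hyperbolicity and preserves the graph.

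**Lemma 6.** *Let a finite group $H$ act faithfully on a closed manifold $M'$, preserving orientation and a graph $\Gamma$. Some equivariant surgery on a link disjoint from $\Gamma$ yields a hyperbolic rational homology sphere.*

*Proof.* **The link.** Choose an invariant triangulation whose 1-skeleton contains $\Gamma$ and all points with nontrivial stabilizer. Let $V$ be an invariant regular neighbourhood of the 1-skeleton, and put $E=\overline{M'-V}$. Then $H$ acts freely on $E$, and $\partial E/H$ has negative Euler characteristic.

Project loops generating $H_1(E)$ to a link in $E/H$, apply (F5), and take the preimage. This gives an invariant link $L_1\subset E$ whose components generate $H_1(M')$ and whose exterior $E_1$ in $E$ is excellent.

Let $C\subset\partial V$ be the intersection of $\partial V$ with the 2-skeleton. It has one curve for each triangle. Let $\Phi$ be the complement in $\partial V$ of an open annular neighbourhood of $C$. The exterior of the invariant link $L_1\cup C$ is
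$$U=V\cup_\Phi E_1.$$

**$U$ is hyperbolic.** The components of $\Phi$ are four-holed spheres, one in each tetrahedron. On fundamental groups, the inclusion of such a component in $V$ is the inclusion of the 1-skeleton of that tetrahedron in the whole 1-skeleton. So $\Phi$ is incompressible in $V$. It is also incompressible in $E_1$. Hence $U$ is irreducible.

The curves of $C$ correspond to distinct 3-cycles of the 1-skeleton. They therefore generate pairwise nonconjugate maximal cyclic subgroups of the free group $\pi_1V$, each equal to its own normalizer.

Let $T\subset U$ be an incompressible torus meeting $\Phi$ minimally. If it misses $\Phi$, it lies in $E_1$ and is boundary parallel. Otherwise $\Phi$ cuts it into incompressible annuli, none parallel into $\Phi$.

Each annulus in $E_1$ is parallel to an annulus in $\partial V$, which must be a neighbourhood of exactly one curve of $C$. So each annulus in $V$ has both boundary curves parallel to curves of $C$. By the preceding description of these curves, both are parallel to the same curve $c$, and a spanning arc is homotopic, relative to its ends, into a neighbourhood of $c$ in $\partial V$. Since $V$ is aspherical, the annulus is homotopic into that neighbourhood relative to its boundary. Thus $T$ is homotopic into a component of $\partial U$, and so is boundary parallel.

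Finally, $U$ is not Seifert fibred. The essential surface $\Phi$ cannot be vertical, since its components are not annuli. It cannot be horizontal, since $E_1$ is not an interval bundle. By Thurston's theorem, $U$ is hyperbolic.

**The slopes.** The stabilizer of each boundary torus acts freely on it, preserving orientation, and so acts trivially on its homology. We can therefore choose meridians $\mu_i$ and longitudes $\ell_i$ equivariantly, with $\mu_i\cdot\ell_i=1$. Let $U_n$ be the filling along all the slopes $\ell_i+n\mu_i$. The action extends to $U_n$, and $U_n$ is hyperbolic for large $n$.

The link generates $H_1(M')$, so $H_1(\partial U;\mathbb Q)\to H_1(U;\mathbb Q)$ is onto. Its kernel $\mathcal L$ is Lagrangian. Thus $U_n$ is a rational homology sphere exactly when $\mathcal L$ is transverse to the span of the $\ell_i+n\mu_i$. This is the nonvanishing of a determinant that is polynomial in $n$.

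The polynomial is nonzero at $n=\sqrt{-1}$. Indeed, if $v=\sum c_i(\ell_i+\sqrt{-1}\,\mu_i)$ lies in $\mathcal L\otimes\mathbb C$, then so does $\bar v$, and
$$0=v\cdot\bar v=2\sqrt{-1}\sum|c_i|^2.$$
So $v=0$. Hence all sufficiently large $n$ work. ∎

## 6. Proof of Theorem B

Clearly (c) implies (b), and (b) implies (a). Theorem A shows that (a) implies (c).

**(c) implies (d).** The action of $H_x$ on the link of $x$ gives (L1). In (L2), the cycle is a component of the fixed set of $g$. The element $h$ preserves its normal orientation, so $hgh^{-1}$ and $g$ rotate its normal planes through the same angle. They are therefore equal.

**(d) implies (c).** By Lemmas 5 and 6, it suffices to realize $H$ rigidly in a handlebody. We must choose the local models in (L1) so that their rotation angles agree along edges.

No element of $H$ inverts an edge $e$ of $G'$. By (L1), the stabilizer $H_e$ is cyclic, say of order $n_e$. Suppose $n_e\ge3$. At any vertex, $H_e$ fixes at most two edges. If it fixes two, they are antipodal in the local model and have the same stabilizer. So the component of the fixed set of $H_e$ containing $e$ is an arc or a cycle, all of whose edges have stabilizer $H_e$. Call it an *axis*.

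An element reversing an axis fixes a vertex on it and acts there as a half-turn. It therefore inverts $H_e$ by conjugation. An element preserving an axis and its direction centralizes $H_e$. For an arc this holds because the element lies in $H_e$, and for a cycle it is (L2).

Consequently we can choose a generator $g_e$ of $H_e$ for each directed edge with $n_e\ge3$, constant along directed axes, such that
$$g_{\bar e}=g_e^{-1},\qquad g_{he}=hg_eh^{-1}.$$

We now adjust the model at a vertex $x$ so that, for each outgoing edge $e$ with $n_e\ge3$, the element $g_e$ is the right-handed rotation through $2\pi/n_e$ about the direction of $e$.

First we arrange this up to sign. It is automatic for $n_e=3,4$. Rotation lines of order at least five occur only when $H_x$ is cyclic, dihedral or $A_5$, and they then form a single orbit. We correct their angle by composing the representation with an automorphism of $H_x$. For cyclic and dihedral groups, use $r\mapsto r^k$ on the rotation generator, fixing the other dihedral generator. For $A_5$, use an outer automorphism if necessary. These automorphisms take each cyclic subgroup to a conjugate. So the isomorphism type of $S^2$ as an $H_x$-set is unchanged, and an equivariant injection of the edges still exists.

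The remaining sign is constant on the edges whose directions lie in a given orbit of lines. Where it is wrong, replace all those directions by their antipodes. The injection remains injective and equivariant, and the signs are now correct.

Take an oriented ball with this linear action for one vertex in each orbit, and take its translates under $H$. For one edge $e$ in each orbit, attach a 1-handle along small round discs about its two directions, compatibly with the orientations. The choice of $g_e$ allows the action of $H_e$ to extend over the handle by rotations. For $n_e\le2$ there is no condition. Attach all translates of these handles. The resulting handlebody rigidly realizes $H$. ∎

## 7. Homology spheres

Let $G_s\subset G'$ be the subcomplex of points with nontrivial $H$-stabilizer. For a faithful action of $H$ on a closed manifold, call the set of points with trivial stabilizer its *free part*. We use a version of the edge embedding lemma of [FMN].

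**Lemma 7.** *Suppose that an equivariant piecewise smooth map from $G$ to the manifold embeds $G_s$ and sends $G-G_s$ into the free part. Then its restriction to $G_s$ extends to an equivariant embedding of $G$. If the free part is connected, every equivariant embedding of $G_s$ extends to such a map.*

*Proof.* The group freely permutes the cells outside $G_s$. For the second assertion, define the map on one cell in each orbit and translate. For the first, let the free edges leave $G_s$ along short geodesics in generic directions. Then put the free cells in general position in the quotient of the free part, which is a 3-manifold, and lift. ∎

**Proposition 8.** *Let $H$ be positive and cyclic, with $G$ arbitrary. Then $H$ is rigidly realizable in a homology sphere if and only if (C) holds. It is rigidly realizable in $S^3$ if and only if also $|I|\le2$.*

*Proof.* Let $f$ generate $H$, and put $n=|H|$.

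**Necessity.** For each prime $p\mid n$, the subgroup of order $p$ fixes a circle $C_p$ or nothing. A nontrivial point stabilizer is a cyclic rotation group and has a single axis. So the points with nontrivial stabilizer form disjoint circles, and the stabilizer is constant on each.

A circle with stabilizer of order $a$ equals $C_p$ for every prime $p\mid a$. Distinct circles thus have coprime stabilizer orders, which gives (C). In $S^3$ the action is linear by (F3), so there are at most two circles.

**Sufficiency.** Write $I=\{a_1,\dots,a_k\}$. By coprimality, $S_{a_i}$ is the entire fixed subcomplex of the subgroup of order $a_i$, and the quotient of $H$ by this subgroup acts freely on it. Either $S_{a_i}$ is a circle, or it is a union of freely permuted arcs and points. In both cases it embeds equivariantly in a circle that $f$ rotates by $r_i/n$ of a turn, for some $r_i$ with $\gcd(r_i,n)=a_i$.

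By Lemma 7, it suffices to construct an orientation-preserving action on a homology sphere that is free outside $k$ disjoint circles with these rotation numbers.

For $k\le2$, use $(z,w)\mapsto(\zeta^{r_1}z,\zeta^{r_2}w)$ on $S^3$, where $\zeta=e^{2\pi i/n}$ and any missing $r_i$ is taken to be 1.

For $k\ge3$, suppose inductively that $\Sigma$ has been constructed for the first $k-1$ circles. Write $n=n'n''$, where $n'$ is the largest divisor of $n$ whose prime factors all divide $a_1\cdots a_{k-1}$. Since $r_k$ is a unit modulo $n'$, there is a unit $y$ modulo $n$ with $y\equiv r_k\pmod{n'}$.

Choose a generic arc in the free part from a point $q$ to $f^{y'}(q)$, where $yy'\equiv1\pmod n$. Its translates form an invariant knot that $f$ rotates by $y/n$. Let $E$ be its exterior, with meridian $\mu$ and Seifert longitude $\lambda$. In suitable coordinates, $f$ acts on $\partial E$ as translation by $(x\mu+y\lambda)/n$ for some integer $x$.

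We claim that $x$ is a unit modulo $n''$. Suppose a prime $p$ divides both $x$ and $n''$. The subgroup of order $p$ acts freely on $E$; let $\bar E$ be the quotient. On $\partial E$ this subgroup is generated by translation by $\lambda/p$. So $\lambda$ covers a curve $\bar\lambda$ exactly $p$ times. The class of $\bar\lambda$ in $H_1(\bar E)$ is torsion, and it is nonzero because it maps to a generator of the deck group.

On the other hand, $\mu$ and $\bar\lambda$ generate $H_1(\bar E)$. Thus $H^2(\bar E)\cong H_1(\bar E,\partial\bar E)=0$, and $H_1(\bar E)$ is torsion-free. This contradiction proves the claim.

Choose $j$ with
$$j\equiv0\pmod{n'},\qquad y-jx\equiv r_k\pmod{n''}.$$
Filling $E$ along $\mu+j\lambda$ gives a homology sphere, and the action extends linearly over the new solid torus. Since
$$x\mu+y\lambda=x(\mu+j\lambda)+(y-jx)\lambda,$$
the map $f$ rotates the new central circle by $r_k/n$. The action is free on the rest of the solid torus. This completes the induction. ∎

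Theorem C follows from Proposition 8 and parts 2 and 3 of Theorem A.

**Proof of Theorem A, part 4.** By part 2, $H$ is rigidly realizable in a homology sphere $\Sigma$. If $H$ is positive, (C) holds. A fixed point then forces $|I|\le1$, and in any case $|I|$ is at most the number of primes dividing $|H|$. So Proposition 8 applies.

Now suppose that a generator $f$, of order $2m$, reverses orientation. Its Lefschetz number is 2, so it fixes a point $x$. Its derivative at $x$ is conjugate to $R_\theta\oplus(-1)$, where $R_\theta$ is a plane rotation, and has order $2m$. Let $H$ act on $S^3=\mathbb R^3\cup\{\infty\}$ through this matrix. We compare the singular sets, that is, the complements of the free parts, of the two actions.

If $m=1$, then by (F4) both are pairs of points or both are 2-spheres.

Suppose $m>1$. The fixed set of a nontrivial even power of $f$ is a nonempty closed 1-manifold contained in the fixed circle of a power of prime order. So all these fixed sets equal the circle $C=\mathrm{Fix}(f^2)$. The derivative at $x$ shows that $f$ reflects $C$, with two fixed points $x,x'$.

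An odd power with nontrivial square has its fixed set inside $C$, so it fixes exactly $x$ and $x'$. The only other possible odd power is the involution $f^m$, when $m$ is odd. According to its derivative at $x$, it fixes either $\{x,x'\}$ or a sphere $S$. In the latter case $S\cap C=\{x,x'\}$, and $f|_S$ is conjugate to rotation through $\theta$.

The same description holds in $S^3$. So the singular sets are equivariantly homeomorphic, and we can transfer the embedding of $G_s$ to $S^3$. If there is no fixed sphere, the free part of $S^3$ is connected, and Lemma 7 finishes the proof.

If there is a fixed sphere, it divides each of $\Sigma$ and $S^3$ into two sides, which $f$ interchanges. Match the sides, compatibly with the two arcs of $C-S$ when $m>1$. Each free cell of $G'$ lies in one side in $\Sigma$, with its endpoints in the closure of that side. The free part of the matching side in $S^3$ is connected. Map one cell from each orbit into it, translate, and apply Lemma 7. ∎

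## 8. Sharpness

**Example 1: hypothesis (i) is optimal.** *If $M=M_0\#(S^2\times S^1)$, there are graphs of arbitrarily high connectivity with an automorphism that is realizable in $M$ but is not rigidly realizable in any manifold.*

Let $\sigma$ permute the vertices of $K_{3m+4}$, $m\ge1$, in $m$ cycles of length three, fixing $a,b,c,d$. Put $G=K_{3m+4}-bd$, which is $(3m+2)$-connected. A finite order map inducing $\sigma$ would have a power of order three fixing $ab\cup ac\cup ad$ pointwise. But the fixed set of such a map is a 1-manifold.

To realize $\sigma$ in $M$, use Lemma 7 to embed $G-ac$ in $S^3$ invariantly under a rotation of order three whose axis is the cycle $abcd$. Add a short radial arc at each of $a$ and $c$. An isotopy near these vertices, fixing the graph, returns the rotated arcs to their original positions. It is obtained by coning an isotopy of each link sphere and tapering it off. A further isotopy makes the map the identity on small balls about the two free endpoints.

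Remove these balls and glue in a twice-punctured $M_0$ containing an arc that completes the edge $ac$. The result is $M$, and the map extends by the identity.

**Example 2: $\mathbb{RP}^3$ is needed in part 3.** The involution $(z,w)\mapsto(z,z\bar w)$ of $S^1\times D^2$ reverses orientation and fixes a Möbius band. By Lemma 5 it extends to a closed hyperbolic manifold $M$.

Choose an odd $n\ge3$ with $n>|\mathrm{Isom}(M)|$. Take the boundary of a narrower concentric band together with $n$ equally spaced rungs. This Möbius ladder is 3-connected and nonplanar. With $\zeta=e^{2\pi i/n}$, the map $(z,w)\mapsto(\zeta^2z,\zeta w)$ induces an automorphism $\sigma$ of order $n$. This map is isotopic to the identity of the solid torus, so it extends over $M$. Hence $H=\langle(\sigma,-1)\rangle$ is realizable in $M$.

By (F3), $H$ is too large to act faithfully on $M$. It is not rigidly realizable in $S^3$ either, because $(\mathrm{id},-1)\in H$ would fix a nonplanar graph pointwise, contrary to (F4).

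**Example 3: the condition on tori is needed in part 3.** In [FY, §4], an automorphism $\sigma$ of order 30 of a 3-connected graph is realized by an element of the circle action on the Poincaré sphere, and is shown not to be realizable in $S^3$.

Remove a neighbourhood of a regular fibre disjoint from the graph. Glue in the figure-eight knot exterior, with its longitude along the old meridian. This gives an irreducible homology sphere $M$. The rotation is isotopic to the identity on the gluing torus, so $\sigma$ is realizable in $M$.

By [MS], any finite group acting faithfully on $M$ preserves a copy of this characteristic torus. It then acts faithfully on the figure-eight exterior, and so has order at most 8. Thus the positive group $\langle\sigma\rangle$ is rigidly realizable in neither $M$ nor $S^3$.

**Example 4: positivity is needed for the rational homology sphere in part 1.** Let $\sigma$ fix the three vertices in one part of $K_{3,4}$ and cyclically permute the other four. Put $H=\langle(\sigma,-1)\rangle$.

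Take three balls with the action $R_{\pi/2}\oplus(-1)$, one free orbit of balls, and three free orbits of 1-handles. They form an oriented handlebody rigidly realizing $H$. By Lemma 5, $H$ is realizable in a closed hyperbolic manifold.

In any rigid realization in a closed manifold, the generator has isolated fixed points and has at least three of them. Its Lefschetz number is therefore at least 3. In a rational homology sphere it would be 2.

**Remark.** The group statements do not follow from the cyclic case. Let the nonabelian group $H=\mathbb Z/7\rtimes\mathbb Z/3$ act on $K_{24}$ with vertex set $H\sqcup H/(\mathbb Z/7)$. By Theorem C, each element is realizable in $S^3$. But (L2) fails for the triangle $H/(\mathbb Z/7)$, so $H$ is realizable in no closed irreducible manifold.

## References

[BP] A. Bartel and A. Page, *Group representations in the homology of 3-manifolds*, Comment. Math. Helv. 94 (2019); arXiv:1605.04866.

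[CL] D. Cooper and D. D. Long, *Free actions of finite groups on rational homology 3-spheres*, Topology Appl. 101 (2000).

[D] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.

[DL] J. Dinkelbach and B. Leeb, *Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds*, Geom. Topol. 13 (2009); arXiv:0801.0803.

[F] E. Flapan, *Rigidity of graph symmetries in the 3-sphere*, J. Knot Theory Ramifications 4 (1995).

[FMN] E. Flapan, B. Mellor and R. Naimi, *Complete graphs whose topological symmetry groups are polyhedral*, Algebr. Geom. Topol. 11 (2011).

[FNPT] E. Flapan, R. Naimi, J. Pommersheim and H. Tamvakis, *Topological symmetry groups of graphs embedded in the 3-sphere*, Comment. Math. Helv. 80 (2005).

[FT] E. Flapan and H. Tamvakis, *Topological symmetry groups of graphs in 3-manifolds*, Proc. Amer. Math. Soc. 141 (2013); arXiv:1108.2880.

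[FY] E. Flapan and S. Yu, *Symmetries of spatial graphs in 3-manifolds*, Fund. Math. 255 (2021). Numbering follows arXiv:1907.03130.

[J] K. Johannson, *Homotopy Equivalences of 3-Manifolds with Boundaries*, Lecture Notes in Math. 761, Springer, 1979.

[JS] W. Jaco and P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979), no. 220.

[MS] W. Meeks and P. Scott, *Finite group actions on 3-manifolds*, Invent. Math. 86 (1986).

[My] R. Myers, *Excellent 1-manifolds in compact 3-manifolds*, Topology Appl. 49 (1993).

[PS] P. Przytycki and J. Świątkowski, *Flag-no-square triangulations and Gromov boundaries in dimension 3*, Groups Geom. Dyn. 3 (2009).

[S] P. A. Smith, *Transformations of finite period II*, Ann. of Math. 40 (1939).

[T] W. P. Thurston, *Three-dimensional manifolds, Kleinian groups and hyperbolic geometry*, Bull. Amer. Math. Soc. 6 (1982).
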